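\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}

\begin{document}

\title{A short proof of the solvability threshold for\\
a supercritical scalar field equation with a forcing term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem
\begin{equation}
\tag{P}
-\Delta u+u=u^p+\kappa\mu,\quad u>0\quad\mbox{in}\quad\R^N,
\qquad u(x)\to0\quad\mbox{as}\quad|x|\to\infty,
\end{equation}
where $N\ge2$ and $\mu$ is a compactly supported nonnegative measure
whose potential is sufficiently integrable.
Ishige, Okabe and Sato proved that, for $p$ below the Joseph--Lundgren exponent,
(P) is solvable exactly when $\kappa$ does not exceed a threshold $\kappa^*$,
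and that the solution at $\kappa^*$ is unique.
We give a short self-contained proof under the same hypotheses.
It rests on a pointwise inequality for the potential of $\mu$ and one energy estimate.
It needs no eigenvalue problem, no $L^r$ bootstrap, no local regularity theorem and no Sobolev inequality.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $N\ge2$ and $p>1$, and let $\mu$ be a nontrivial nonnegative Radon measure with compact support.
We ask for which $\kappa>0$ one can solve
\begin{equation}
\label{eq:P}
\left\{
\begin{array}{ll}
-\Delta u+u=u^p+\kappa\mu & \quad\mbox{in}\quad\R^N,\vspace{3pt}\\
u>0 & \quad\mbox{in}\quad\R^N,\vspace{3pt}\\
u(x)\to0 & \quad\mbox{as}\quad|x|\to\infty.
\end{array}
\right.
\end{equation}
Under an integrability condition on the potential of $\mu$,
Ishige, Okabe and Sato \cite{IOS} found a threshold $\kappa^*\in(0,\infty)$ such that
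\begin{itemize}
\item[(a)] there is a minimal solution for $0<\kappa<\kappa^*$;
\item[(b)] there is no solution for $\kappa>\kappa^*$;
\item[(c)] there is exactly one solution for $\kappa=\kappa^*$, provided that $p<p_{JL}$.
\end{itemize}
The exponent $p_{JL}$ of Joseph and Lundgren \cite{JL} is $\infty$ for $N\le10$, while for $N\ge11$
\begin{equation}
\label{eq:JL}
p_{JL}=\frac{(N-2)^2-4N+8\sqrt{N-1}}{(N-2)(N-10)}=1+\frac{4}{N-4-2\sqrt{N-1}}.
\end{equation}
Assertion~(c), which reaches beyond the Sobolev exponent, is the main theorem of \cite{IOS}.
Our purpose is to give a simpler proof of all three assertions.
\vspace{5pt}

Before \cite{IOS}, assertion~(c) was known from the work of Deng and Li \cite{DL1,DL2}
for a class of data in $H^{-1}(\R^N)$ and $p$ at most the Sobolev exponent.
Naito and Sato \cite{NS} had proved it for finite sums of Dirac masses and $(N-2)p<N$.
The proof in \cite{IOS} subtracts a Picard iterate of high order from the solution,
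the order being determined by an $L^r$ bootstrap.
The remainder is then bounded by two energy estimates and Serrin's local regularity theorems.
Uniqueness is obtained from the first eigenfunction of the linearized problem,
together with estimates for the dependence of the iterates on $\kappa$.
Ishige and Katayama \cite{IK} carried this scheme over to H\'enon type equations,
and Katayama \cite{K1,K2} obtained analogues of (a)--(c) for boundary value problems on half spaces and cones.
Recently Dunst and Klimsiak \cite{DK} studied the threshold for stable L\'evy operators on bounded domains,
in the range of exponents corresponding to $(N-2)p<N$.
\vspace{5pt}

We keep the framework of \cite{IOS}.
Let $G$ be the fundamental solution of $-\Delta+1$ in $\R^N$ that decays at infinity, and put
$$
f:=G*\mu.
$$
We write $C_0$ for the continuous functions on $\R^N$ that vanish at infinity,
$L^r_{\rm c}$ for the compactly supported elements of $L^r=L^r(\R^N)$, and $\|\cdot\|_r$ for the norm of $L^r$.
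The standing hypothesis is
\begin{equation}
\label{eq:H}
f\in L^q\quad\mbox{for some finite}\quad q>\max\left\{p,\frac{N(p-1)}{2}\right\}.
\end{equation}

\begin{definition}
A function $u\in C_0+L^q_{\rm c}$ that is positive almost everywhere is a {\rm supersolution} of \eqref{eq:P} if
$$
u\ge G*u^p+\kappa f\quad\mbox{a.e.\ in }\R^N,
$$
and a {\rm solution} if equality holds a.e.
A solution is {\rm minimal} if it lies below every solution a.e.
\end{definition}

These are the $(C_0+L^q_{\rm c})$-supersolutions and solutions of \cite{IOS}.
The next two statements are Theorems~1.1 and 1.2 of that paper, with the bound $u^\kappa\le C_\kappa f$ added.

\begin{theorem}
\label{Thm1}
Let $p>1$ and assume \eqref{eq:H}. There is a number $\kappa^*\in(0,\infty)$ for which the following hold.
\begin{itemize}
\item[{\rm (i)}] For $0<\kappa<\kappa^*$, problem~\eqref{eq:P} has a minimal solution $u^\kappa$,
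and $\kappa f\le u^\kappa\le C_\kappa f$ for some constant $C_\kappa$.
In particular, $u^\kappa(x)=O(G(x))$ as $|x|\to\infty$.
\item[{\rm (ii)}] For $\kappa>\kappa^*$, problem~\eqref{eq:P} has no solution.
\end{itemize}
\end{theorem}

\begin{theorem}
\label{Thm2}
Let $1<p<p_{JL}$ and assume \eqref{eq:H}.
For $\kappa=\kappa^*$, problem~\eqref{eq:P} has exactly one solution,
and this solution is bounded by a constant multiple of $f$.
\end{theorem}

Our proof is built on the following fact.
For every $M>0$, however large, there is a nonnegative $\psi\in L^\infty_{\rm c}$ such that
\begin{equation}
\label{eq:key}
G*(Mf)^p\le f+G*\psi.
\end{equation}
We use it in two ways.
First, it shows that the region where $u^\kappa\le Mf$ can be ignored,
so that only the potential of $(u^\kappa)^p\chi_{\{u^\kappa>Mf\}}$ has to be estimated.
This potential is bounded and satisfies a differential inequality in which neither $\mu$ nor $f$ appears.
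One test function then gives the estimate needed at $\kappa^*$.
Second, \eqref{eq:key} says that $Mf$ is a supersolution for the parameter $M-1$, up to the error $G*\psi$.
The mean of two distinct solutions at $\kappa^*$ is a strict supersolution,
and a convex combination of this mean with $Mf$ absorbs the error.
This contradicts the definition of $\kappa^*$.

Several ingredients are classical.
Inequality \eqref{eq:key} sharpens the solvability condition $G*f^p\le Cf$
of Kalton and Verbitsky \cite{KV} and Brezis and Cabr\'e \cite{BC}.
We derive it from an inequality of $3G$ type (cf.\ \cite{CFZ}),
by a splitting familiar from the theory of small perturbations \cite{Pi}.
Testing stability with a power of the unknown goes back to Crandall and Rabinowitz \cite{CR}; see also Farina \cite{F}.
The same device, with the same restriction on the power, is used in \cite{IOS,IK}.
Averaging two extremal solutions in order to raise the parameter is the idea of Martel's uniqueness theorem \cite{M}.
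What we add is the use of \eqref{eq:key} to make these arguments apply directly when $\mu$ is singular.
No result of the papers cited above is used in the proofs.
\vspace{3pt}

Section~2 contains the kernel estimates and the proof of \eqref{eq:key}.
Section~3 gives a criterion for the limit of the Picard iterates to be a solution,
and Section~4 deduces Theorem~\ref{Thm1}.
Existence at $\kappa^*$ is proved in Section~5 and uniqueness in Section~6.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
From now on we assume \eqref{eq:H} and fix $R>0$ with ${\rm supp}\,\mu\subset B(0,R)$.
The letter $C$ stands for positive constants that may change from one occurrence to the next.
We write $a\asymp b$ for $C^{-1}b\le a\le Cb$.
Integrals without a domain are taken over $\R^N$, and $\|\xi\|_{H^1}^2:=\int(|\nabla\xi|^2+\xi^2)\,dx$.

\subsection{The kernel $G$}
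The function $G$ is positive, radial and continuous away from the origin, and $\int G\,dx=1$.
Its standard asymptotics at the origin and at infinity can be written together as
$$
G(x)\asymp e^{-|x|}k(|x|),\qquad
k(t):=\left\{
\begin{array}{ll}
t^{2-N}+t^{(1-N)/2} & \mbox{if }N\ge3,\vspace{3pt}\\
\log(1+t^{-1/2}) & \mbox{if }N=2.
\end{array}\right.
$$
The function $k$ is decreasing and satisfies $k(t/2)\le Ck(t)$. For $0\le\theta\le1$ put
$$
G_\theta(x):=e^{(1-\theta)|x|}G(x)\asymp e^{-\theta|x|}k(|x|),
\qquad \tilde f:=G_{1/2}*\mu .
$$
Then $G_1=G$ and $\tilde f\ge f$.
For fixed $\rho>0$ we have $G_\theta(x-y)\asymp G_\theta(x)$ when $|y|\le\rho$ and $|x|\ge2\rho$. Hence
\begin{equation}
\label{eq:decay}
f(x)\asymp G(x),\qquad \tilde f(x)\asymp G_{1/2}(x)\qquad\mbox{for }|x|\ge2R.
\end{equation}
In particular, $f\in C_0+L^q_{\rm c}$, and $f^r$ is integrable for all $0<r\le q$.

If $0\le\psi\in L^\infty_{\rm c}$ and $\nu$ is any nontrivial nonnegative Radon measure, then
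\begin{equation}
\label{eq:comp}
G*\psi\le C\,G*\nu\quad\mbox{in }\R^N,
\end{equation}
with $C$ depending on $\psi$ and $\nu$.
To see this, take a ball $B(0,\rho)$ that contains ${\rm supp}\,\psi$ and has positive $\nu$-measure.
Outside $B(0,2\rho)$ we have $G*\psi\le CG\le C\,G*\nu$.
Inside it, $G*\psi$ is bounded and $G*\nu$ has a positive lower bound.

\subsection{Pointwise inequalities}

\begin{lemma}
\label{Lem:3G}
Let $N/2<s\le\infty$. There is a constant $C$ such that, for every measurable $V\ge0$,
$$
G*(Vf)\le C\bigl(\|V\|_1+\|V\|_s\bigr)f,
\qquad
G*(V\tilde f)\le C\|V\|_s\,\tilde f .
$$
\end{lemma}

\begin{proof}
Let $a,b\in\R^N$ and $m:=\min\{|a|,|b|\}$. Since $\max\{|a|,|b|\}\ge|a+b|/2$, we have
$$
k(|a|)k(|b|)\le Ck(|a+b|)k(m),
\qquad
|a|+\theta|b|\ge\theta|a+b|+(1-\theta)m .
$$
Therefore
$$
G(a)G_\theta(b)\le C\,G_\theta(a+b)\bigl[G_{1-\theta}(a)+G_{1-\theta}(b)\bigr].
$$
Take $a=x-z$ and $b=z-y$, and integrate against $V(z)\,dz\,d\mu(y)$. This gives
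$$
G*\bigl(V\,(G_\theta*\mu)\bigr)\le C\Bigl(\sup_{\R^N}\,G_{1-\theta}*V\Bigr)\,G_\theta*\mu .
$$
The conjugate exponent $s'$ of $s$ is finite and satisfies $(N-2)s'<N$.
Hence $G_0\in L^\infty+L^{s'}$ and $G_{1/2}\in L^{s'}$.
By H\"older's inequality, the choices $\theta=1$ and $\theta=1/2$ give the two assertions.
\end{proof}

\begin{lemma}
\label{Lem:key}
For every $M>0$ there is a nonnegative $\psi\in L^\infty_{\rm c}$ satisfying \eqref{eq:key}.
\end{lemma}

\begin{proof}
Let $V_n:=M^pf^{p-1}\chi_{\{|x|>n\}\cup\{f>n\}}$, so that
$$
(Mf)^p\le V_nf+(Mn)^p\chi_{\{|x|\le n\}}.
$$
Put $s:=q/(p-1)>N/2$. By dominated convergence, $V_n\to0$ in $L^1$ and in $L^s$.
Lemma~\ref{Lem:3G} then gives $G*(V_nf)\le f$ for some $n$, and we take $\psi:=(Mn)^p\chi_{\{|x|\le n\}}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Approximate solutions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
For every $\kappa>0$ we define functions with values in $[0,\infty]$ by
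$$
U^\kappa_0:=0,\qquad U^\kappa_{j+1}:=G*(U^\kappa_j)^p+\kappa f,\qquad u^\kappa:=\sup_jU^\kappa_j .
$$
By induction and monotone convergence, $U_j^\kappa$ is nondecreasing in $j$,
and is nondecreasing and left continuous in $\kappa$. Consequently
\begin{equation}
\label{eq:limit}
u^\kappa=G*(u^\kappa)^p+\kappa f,
\qquad
u^\kappa=\sup_{0<\kappa'<\kappa}u^{\kappa'} .
\end{equation}
Induction also shows that $u^\kappa\le v$ a.e.\ for every supersolution $v$ of \eqref{eq:P}.
The following lemma is the only regularity result we need.

\begin{lemma}
\label{Lem:reg}
Let $\kappa>0$, and suppose that for some $r>N(p-1)/2$
\begin{equation}
\label{eq:crit}
\int_{\{u^\kappa>\epsilon\}}(u^\kappa)^r\,dx<\infty\quad\mbox{for all }\epsilon>0 .
\end{equation}
Then $u^\kappa\le C_\kappa f$ for some constant $C_\kappa$, and $u^\kappa$ is the minimal solution of \eqref{eq:P}.
Condition \eqref{eq:crit} holds with $r=q$ whenever \eqref{eq:P} has a supersolution.
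\end{lemma}

\begin{proof}
The last assertion is clear, because a supersolution lies above $u^\kappa$,
belongs to $L^q_{\rm loc}$ and tends to zero at infinity.

Assume \eqref{eq:crit}. Write $u=u^\kappa$ and $U_j=U_j^\kappa$, and put
$$
s:=\frac{r}{p-1}>\frac N2,\qquad V_n:=u^{p-1}\chi_{\{|x|>n\}\cup\{u>n\}} .
$$
Since $u$ is finite a.e., $V_n\to0$ a.e.
We have $U_j^p\le V_nU_j+n^p\chi_{\{|x|\le n\}}$, so \eqref{eq:comp} with $\nu=\mu$ yields
$$
U_{j+1}\le G*(V_nU_j)+c_nf,
$$
where $c_n$ does not depend on $j$. By induction on $j$, it follows for $F\in\{f,\tilde f\}$ that
\begin{equation}
\label{eq:absorb}
G*(V_nF)\le\tfrac12F\qquad\mbox{implies}\qquad u\le2c_nF .
\end{equation}

We first take $F=\tilde f$. As $V_n\le\epsilon^{p-1}+V_n\chi_{\{u>\epsilon\}}$,
Lemma~\ref{Lem:3G} with the exponents $\infty$ and $s$ gives
$$
G*(V_n\tilde f)\le C\bigl(\epsilon^{p-1}+\|V_n\chi_{\{u>\epsilon\}}\|_s\bigr)\tilde f .
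$$
By \eqref{eq:crit} and dominated convergence,
the right-hand side is at most $\tilde f/2$ if we choose $\epsilon$ small and then $n$ large.
Hence $u\le C\tilde f$, and $u$ decays exponentially by \eqref{eq:decay}.
Since $u\in L^r_{\rm loc}$, we obtain $u^{p-1}\in L^1\cap L^s$, and so $V_n\to0$ in $L^1$ and in $L^s$.
Lemma~\ref{Lem:3G} now allows us to use \eqref{eq:absorb} with $F=f$, which gives $u\le C_\kappa f$.

In particular, $u\in L^q$ and $u(x)\to0$ as $|x|\to\infty$.
Moreover, $u^p$ is integrable, and it is bounded outside $B(0,2R)$.
Thus $u=G*u^p+\kappa f$ is continuous for $|x|>2R$.
It follows that $u\in C_0+L^q_{\rm c}$, so $u$ is a solution.
It is minimal because it lies below every supersolution.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Thm1}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Lemma~\ref{Lem:3G} with $V=f^{p-1}$ gives $G*f^p\le Cf$.
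Hence $2\kappa f$ is a supersolution as soon as $C(2\kappa)^p\le\kappa$, and
\begin{equation}
\label{eq:kstar}
\kappa^*:=\sup\{\kappa>0:\mbox{\eqref{eq:P} has a supersolution}\}
\end{equation}
is positive.
A supersolution for one value of $\kappa$ is a supersolution for all smaller values,
so the conclusions of Lemma~\ref{Lem:reg} hold for all $\kappa\in(0,\kappa^*)$.
These minimal solutions are stable, by the usual argument based on Picone's identity.

\begin{lemma}
\label{Lem:stab}
For $0<\kappa<\kappa^*$ and $\xi\in H^1(\R^N)$,
\begin{equation}
\label{eq:stab}
p\int(u^\kappa)^{p-1}\xi^2\,dx\le\|\xi\|_{H^1}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\kappa'\in(\kappa,\kappa^*)$. The function $\phi:=u^{\kappa'}-u^\kappa\ge(\kappa'-\kappa)f$ is positive and integrable.
By convexity, it satisfies in the sense of distributions
$$
-\Delta\phi+\phi\ge(u^{\kappa'})^p-(u^\kappa)^p\ge p(u^\kappa)^{p-1}\phi=:h\in L^1 .
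$$
Let $\phi_\epsilon$ and $h_\epsilon$ be the standard mollifications of $\phi$ and $h$.
For $\xi\in C_{\rm c}^\infty(\R^N)$, integration by parts gives
$$
\int\frac{h_\epsilon}{\phi_\epsilon}\,\xi^2\,dx
\le\int\frac{-\Delta\phi_\epsilon+\phi_\epsilon}{\phi_\epsilon}\,\xi^2\,dx
=\|\xi\|_{H^1}^2-\int\Bigl|\nabla\xi-\frac{\xi}{\phi_\epsilon}\nabla\phi_\epsilon\Bigr|^2dx
\le\|\xi\|_{H^1}^2 .
$$
Letting $\epsilon\to0$, we obtain \eqref{eq:stab} from Fatou's lemma.
Density and Fatou's lemma extend it to all $\xi\in H^1(\R^N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
Fix a nonzero $\xi\in C_{\rm c}^\infty(\R^N)$. Since $u^\kappa\ge\kappa f$, inequality \eqref{eq:stab} gives
$$
p\kappa^{p-1}\int f^{p-1}\xi^2\,dx\le\|\xi\|_{H^1}^2\qquad\mbox{for }0<\kappa<\kappa^* .
$$
Thus $\kappa^*<\infty$.
Assertion~(i) follows from Lemma~\ref{Lem:reg} and \eqref{eq:decay}, and assertion~(ii) from \eqref{eq:kstar}.
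\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A uniform estimate for $u^\kappa$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The goal of this section is the existence part of Theorem~\ref{Thm2}.

\begin{proposition}
\label{Prop:exist}
If $1<p<p_{JL}$, then $u^{\kappa^*}$ is a solution of \eqref{eq:P} with $\kappa=\kappa^*$, and $u^{\kappa^*}\le Cf$.
\end{proposition}

We deduce it from the following estimate, which holds for every $p>1$.

\begin{lemma}
\label{Lem:energy}
Let $1\le\beta<p+\sqrt{p(p-1)}$. There is $M>0$ such that
$$
\sup_{0<\kappa<\kappa^*}\int_{\{u^\kappa>Mf\}}(u^\kappa)^{p-1+2\beta}\,dx<\infty .
$$
\end{lemma}

\begin{proof}
The assumption on $\beta$ gives $1/p<(2\beta-1)/\beta^2\le1$. Choose $\delta\in(0,1)$ with
\begin{equation}
\label{eq:delta}
\frac{1}{(1-\delta)p}<\frac{2\beta-1}{\beta^2}.
\end{equation}
Put $M:=(\kappa^*+1)/\delta$, and let $\psi$ be as in \eqref{eq:key}.
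None of $\delta$, $M$, $\psi$ depends on $\kappa$. For $0<\kappa<\kappa^*$ set
$$
u:=u^\kappa,\qquad E:=\{u>Mf\},\qquad w:=G*(u^p\chi_E+\psi).
$$
By \eqref{eq:limit} and \eqref{eq:key},
$$
u\le\kappa f+G*(Mf)^p+G*(u^p\chi_E)\le\delta Mf+w .
$$
Since $Mf<u$ on $E$, this implies
\begin{equation}
\label{eq:uw}
(1-\delta)u\le w\quad\mbox{on }E .
\end{equation}

We check that powers of $w$ are admissible test functions.
We know that $u\le C_\kappa f$. Lemma~\ref{Lem:key}, with $C_\kappa$ in place of $M$,
therefore gives $u\le(\kappa+1)f+C'_\kappa\le\delta Mf+C'_\kappa$ for some constant $C'_\kappa$.
Hence $u$ is bounded on $E$, and $u^p\chi_E+\psi\in L^1\cap L^\infty\subset L^2$.
It follows that $w\in H^1(\R^N)\cap L^\infty$.
As $\beta\ge1$, both $w^\beta$ and $w^{2\beta-1}$ belong to $H^1(\R^N)$.

By \eqref{eq:uw}, the function $w$ satisfies in the weak sense
$$
-\Delta w+w=u^p\chi_E+\psi\le\frac{1}{1-\delta}\,u^{p-1}w+\psi .
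$$
We test this with $w^{2\beta-1}$, and then use \eqref{eq:stab} with $\xi=w^\beta$ and H\"older's inequality:
\begin{align*}
\frac{2\beta-1}{\beta^2}\,\|w^\beta\|_{H^1}^2
&\le\int\bigl(\nabla w\cdot\nabla w^{2\beta-1}+w^{2\beta}\bigr)\,dx\\
&\le\frac{1}{1-\delta}\int u^{p-1}w^{2\beta}\,dx+\int\psi\,w^{2\beta-1}\,dx\\
&\le\frac{1}{(1-\delta)p}\,\|w^\beta\|_{H^1}^2+\|\psi\|_{2\beta}\,\|w^\beta\|_{H^1}^{2-1/\beta}.
\end{align*}
In view of \eqref{eq:delta}, $\|w^\beta\|_{H^1}$ is bounded independently of $\kappa$.
The lemma follows, since \eqref{eq:uw} and \eqref{eq:stab} give
\[
(1-\delta)^{2\beta}\int_Eu^{p-1+2\beta}\,dx\le\int u^{p-1}w^{2\beta}\,dx\le\frac1p\,\|w^\beta\|_{H^1}^2 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:exist}]
We first show that $\beta$ in Lemma~\ref{Lem:energy} can be chosen so that
$$
\ell:=p-1+2\beta>\frac{N(p-1)}{2}.
$$
With $\tau:=\sqrt{p/(p-1)}>1$, this is possible exactly when $N<2+4\tau^2+4\tau$,
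that is, when $\sqrt{N-1}<2\tau+1$.
The last inequality always holds for $N\le10$.
For $N\ge11$ it is equivalent to $4/(p-1)>N-4-2\sqrt{N-1}$, and hence to $p<p_{JL}$ by \eqref{eq:JL}.

Let $u:=u^{\kappa^*}$. By \eqref{eq:limit}, as $\kappa\uparrow\kappa^*$,
the functions $u^\kappa$ increase to $u$ and the sets $\{u^\kappa>Mf\}$ increase to $\{u>Mf\}$.
Lemma~\ref{Lem:energy}, monotone convergence and \eqref{eq:H} therefore give
$$
\int_{\{u>Mf\}}u^\ell\,dx+\int_{\{u\le Mf\}}u^q\,dx<\infty .
$$
Thus \eqref{eq:crit} holds for $\kappa=\kappa^*$ with $r:=\min\{\ell,q\}>N(p-1)/2$,
and Lemma~\ref{Lem:reg} completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Thm2}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Only uniqueness remains, and it holds without any restriction on $p$.

\begin{lemma}
\label{Lem:unique}
For every $p>1$, problem~\eqref{eq:P} with $\kappa=\kappa^*$ has at most one solution.
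\end{lemma}

\begin{proof}
Suppose that $u_1$ and $u_2$ are solutions that differ on a set of positive measure. Put
$$
v:=\frac{u_1+u_2}{2},\qquad h:=\frac{u_1^p+u_2^p}{2}-v^p .
$$
The function $h$ is locally integrable, and by strict convexity it is nonnegative and nontrivial.
Averaging the two equations gives
$$
G*v^p=v-\kappa^*f-G*h .
$$
Let $M:=\kappa^*+2$. By \eqref{eq:key}, and by \eqref{eq:comp} with $\nu=h\,dx$, there is $c>0$ such that
$$
G*(Mf)^p\le f+c\,G*h .
$$
Set $t:=1/(1+c)$, so that $1-t=tc$, and let $\overline u:=(1-t)v+tMf\in C_0+L^q_{\rm c}$.
By convexity,
$$
G*\overline u^{\,p}\le(1-t)(v-\kappa^*f-G*h)+t(f+c\,G*h)=\overline u-(\kappa^*+t)f .
$$
Hence $\overline u$ is a supersolution for the parameter $\kappa^*+t$, contrary to \eqref{eq:kstar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
Proposition~\ref{Prop:exist} provides a solution bounded by a multiple of $f$,
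and Lemma~\ref{Lem:unique} shows that there is no other.
\end{proof}

\end{document}
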